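\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\ind}{\mathop{\ooalign{\hss$\mid$\hss\cr\lower.7ex\hbox{$\smile$}\cr}}\nolimits}
\newcommand{\MM}{\mathbb{M}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Stab}{Stab}

\title{Stabilizers in NSOP$_{1}$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in a group type-definable in an NSOP$_{1}$ theory, a symmetric type-definable set closed under products of Kim-independent elements generates a subgroup in two steps. It follows that Kim-stabilizers are type-definable, which settles a problem left open by Bossut. The proof uses no generic types, and over models it does not need the existence axiom. We give applications to generically defined homomorphisms, to connected components and approximate subgroups, and to groups definable in NSOP$_{1}$ fields.
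\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of groups in simple theories rests on two notions, generic types and stabilizers. Both come from stability theory. They were adapted to pseudo-finite fields by Hrushovski and Pillay \cite{HP} and then to all simple theories by Pillay \cite{Pillay} and Wagner \cite{Wagner}. The stabilizer is the tool that produces subgroups: the elements which independently translate a given type to itself generate a type-definable group. In the larger class of NSOP$_{1}$ theories, Kaplan and Ramsey showed that Kim-independence is symmetric, satisfies the independence theorem \cite{KR}, and is transitive \cite{KRtrans}. This class contains natural groups which lie outside simplicity theory, such as those definable in $\omega$-free PAC fields or in vector spaces with a bilinear form. One would therefore like a theory of groups based on Kim-independence; see, e.g., \cite{DH}.

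The obstacle is that generic types are missing. A generic element $h$ of a group in a simple theory has the property that, if it is independent from $g$, then so is $gh$. Dobrowolski showed that a group in an NSOP$_{1}$ theory need not have a type with the corresponding property for Kim-independence \cite[Proposition 8.14]{Dob}. Stabilizers can still be defined. Assuming the existence axiom, Bossut \cite{Bossut} attached to a type $p$ the set $S^{K}(p)$ of those $g$ for which there is $a$ such that $a$ and $ga$ both realize $p$ and are each Kim-independent from $g$. He called the group generated by this set the \emph{Kim-stabilizer} of $p$. He showed that $S^{K}(p)$ is closed under products of Kim-independent elements and that, in three families of examples, the Kim-stabilizer equals $S^{K}(p) \cdot S^{K}(p)$. He left the general case open, observing that the proof for simple theories depends on stratified ranks, which do not generalize well \cite[Section 2.2]{Bossut}. In general the Kim-stabilizer was only known to be an invariant subgroup.

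We settle this problem, and show that there is always a type whose stabilizer is as large as possible.

\begin{thm*}
Suppose $T$ is NSOP$_{1}$, $M \models T$, and $G$ is a group type-definable over $M$.
\begin{enumerate}
\item If $X \subseteq G$ is non-empty, type-definable over $M$, and closed under inverses and under products of elements Kim-independent over $M$, then $X \cdot X$ is the subgroup generated by $X$.
\item For every $p \in S_{G}(M)$, the Kim-stabilizer of $p$ is the type-definable group $S^{K}(p) \cdot S^{K}(p)$.
\item If $G$ is definable, there is $p \in S_{G}(M)$ whose Kim-stabilizer equals both $G^{00}_{M}$ and $G^{000}_{M}$.
\end{enumerate}
If $T$ satisfies the existence axiom, then (1) holds over any set of parameters, and so does (2) when $p$ is a Lascar strong type.
\end{thm*}

We prove (1) in Theorem \ref{two steps}, (2) in Corollary \ref{stabilizer theorem}, and (3) in Theorem \ref{approximate}. The existence axiom can fail in NSOP$_{1}$ theories \cite{Mutchnik}, so over models the theorem goes beyond the setting in which the problem was raised.

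The method comes from Kaplan and Ramsey's proof of transitivity \cite{KRtrans}. They compensate for the failure of base monotonicity by building configurations that are independent over two bases at once. We apply this idea to a long walk in $G$, each step of which is independent from the past over $M$. Far along the walk, two positions $y$ and $y'$ are independent over a larger model $N$. We amalgamate a third position over $N$, keeping it independent over a model containing $y$ and also over a model containing $y'$. Transitivity then carries this independence down to $M$. The outcome is that $g = y^{-1}y'$ is \emph{self-stabilizing}, meaning $g \in S^{K}(\tp(g/M))$. Such elements replace generics in all of our arguments. Their existence is Theorem \ref{walk theorem}.

Section \ref{applications} contains three applications. The first is that a map which respects Kim-independent products extends to a homomorphism. The second is that if $A$ is an approximate subgroup definable in an NSOP$_{1}$ theory, then $A^{4}$ contains a type-definable subgroup of bounded index in the group generated by $A$. Hrushovski \cite{Hru} and Massicot and Wagner \cite{MW} obtained such subgroups from an invariant measure, and in arbitrary theories they need not exist \cite{HKP}. The third is that, for any group $G$ definable in an algebraically bounded NSOP$_{1}$ field, $G^{00}_{M}$ maps with finite kernel to an algebraic group. The model for this is the theorem of Hrushovski and Pillay on pseudo-finite fields \cite{HP}. Bossut proved it for NSOP$_{1}$ fields under further hypotheses, which he verified for $\omega$-free PAC fields of characteristic zero \cite{Bossut}.

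\section{Preliminaries}

We fix a complete NSOP$_{1}$ theory $T$ in a language $L$, with monster model $\MM$. The letters $M$ and $N$ denote small elementary submodels. We also fix an expansion $\MM^{\mathrm{Sk}}$ of $\MM$ to a monster model of a Skolemization of $T$, and write $\Sk(B)$ for the Skolem hull of $B$. Types and independence refer to $L$ unless we say otherwise.

\subsection{Kim-independence}

We write $a \ind^{f}_{E} B$ if $\tp(a/EB)$ does not fork over $E$, and $a \ind^{u}_{M} B$ if $\tp(a/MB)$ is finitely satisfiable in $M$. The second implies the first. The theory $T$ satisfies the \emph{existence axiom} if no complete type forks over its own domain.

\begin{defn}
A small set $E$ is a \emph{base} if $E$ is a model or $T$ satisfies the existence axiom. Suppose $E$ is a base.
\begin{enumerate}
\item A formula $\varphi(x;b)$ \emph{Kim-divides} over $E$ if $\{\varphi(x;b_{i}) : i < \omega\}$ is inconsistent for some $E$-indiscernible sequence with $b_{0} = b$ and $b_{i} \ind^{f}_{E} b_{<i}$ for all $i$. It \emph{Kim-forks} over $E$ if it implies a finite disjunction of formulas that Kim-divide over $E$.
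\item We write $a \ind^{K}_{E} B$ if no formula in $\tp(a/EB)$ Kim-forks over $E$.
\item An $E$-indiscernible sequence $\langle b_{i} : i < \omega \rangle$ is $\ind^{K}$\emph{-Morley} over $E$ if $b_{i} \ind^{K}_{E} b_{<i}$ for all $i$.
\end{enumerate}
\end{defn}

Over models, this agrees with the original definition by invariant Morley sequences \cite[Theorem 7.7]{KR}. The relation $\ind^{K}$ is invariant and monotone, has finite character, and is implied by $\ind^{f}$.

\begin{fact} \label{basic}
Suppose $E \subseteq F$ are bases.
\begin{enumerate}
\item Symmetry: $a \ind^{K}_{E} b$ if and only if $b \ind^{K}_{E} a$.
\item Extension: if $a \ind^{K}_{E} B$, then for any $C$ there is $a' \equiv_{EB} a$ with $a' \ind^{K}_{E} BC$.
\item Transitivity: if $a \ind^{K}_{E} F$ and $a \ind^{K}_{F} B$, then $a \ind^{K}_{E} FB$.
\end{enumerate}
Over models, (1) and (2) are in \cite{KR} and (3) is \cite[Theorem 3.4]{KRtrans}. Under the existence axiom, (1) and (2) are in \cite{DKR} and (3) is in \cite{CKR}.
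\end{fact}

By (1) and (2), $a \ind^{K}_{E} b$ implies $\acl(Ea) \ind^{K}_{E} \acl(Eb)$. We use this, and symmetry, without comment. Note also that, once $\tp(a/E)$ is fixed, $a \ind^{K}_{E} b$ is a type-definable condition on $(a,b)$. It says that $\neg\varphi(b;a)$ holds for each $\varphi \in L(E)$ such that $\varphi(x;a)$ Kim-forks over $E$.

\begin{fact} \label{model facts}
Suppose $M \prec N$.
\begin{enumerate}
\item Independence theorem: if $B_{0} \ind^{K}_{M} B_{1}$, $c_{0} \equiv_{M} c_{1}$, and $c_{i} \ind^{K}_{M} B_{i}$ for $i = 0,1$, then there is $c \ind^{K}_{M} B_{0}B_{1}$ with $c \equiv_{MB_{i}} c_{i}$ for $i = 0,1$ \cite{KR}.
\item Witnessing: if $\langle b_{i} : i < \omega \rangle$ is $\ind^{K}$-Morley over $M$ and is $MB$-indiscernible, then $B \ind^{K}_{M} b_{0}$ \cite[Theorem 5.1]{KRtrans}.
\item Lifting: if $I = \langle b_{i} : i < \omega \rangle$ is $\ind^{K}$-Morley over $M$ and $b_{0} \ind^{K}_{M} N$, then there is $I' \equiv_{Mb_{0}} I$ which is $\ind^{K}$-Morley over $N$ and satisfies $I' \ind^{K}_{M} N$ \cite[Proposition 6.5]{KRtrans}.
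\end{enumerate}
\end{fact}

We will call $p \in S(E)$ a \emph{Lascar strong type} if all of its realizations have the same Lascar strong type over $E$. Every complete type over a model is one. Over sets we will need the following form of the independence theorem, due to Kim.

\begin{fact} \label{kim} \cite[Theorem 2.7]{Kim}
Suppose $T$ satisfies the existence axiom, $E \subseteq B_{0}, B_{1}$, and $B_{0} \ind^{K}_{E} B_{1}$. Suppose $c_{0}$ and $c_{1}$ have the same Lascar strong type over $E$ and $c_{i} \ind^{K}_{E} B_{i}$ for $i = 0,1$. Then there is $c$ with $c \equiv_{B_{i}} c_{i}$ and $c \ind^{K}_{B_{i}} B_{1-i}$ for $i = 0,1$.
\end{fact}

The following standard facts hold in every theory.

\begin{fact} \label{standard}
\text{ }
\begin{enumerate}
\item If $E \subseteq B_{0} \subseteq B$, $u \in B$, $u \ind^{f}_{E} B_{0}$, and $k \ind^{f}_{E} B$, then $\dcl(E,u,k) \ind^{f}_{E} B_{0}$.
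\item For fixed $B \supseteq E$, the condition $x \ind^{f}_{E} B$ is type-definable over $B$. If $E$ is a base, then every type over $E$ has a realization satisfying it.
\item Given $E$, there is a cardinal $\lambda$ with the following property. For every sequence $\langle x_{\alpha} : \alpha < \lambda \rangle$ of finite tuples of the same sort, there is an $E$-indiscernible sequence, of any prescribed small order type, each finite increasing subsequence of which has the same type over $E$ as a finite increasing subsequence of the $x_{\alpha}$.
\end{enumerate}
\end{fact}

\subsection{Kim-stabilizers}

From now on, $E$ is a base and $G$ is a group type-definable over $E$. We identify a type with its set of realizations when forming products in $G$.

\begin{defn} \label{stab def}
Suppose $p,q \in S_{G}(E)$. Let $S^{K}(p,q)$ be the set of $g \in G$ for which there is $a \models p$ with
$$
ga \models q, \qquad a \ind^{K}_{E} g, \qquad ga \ind^{K}_{E} g.
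$$
Put $S^{K}(p) = S^{K}(p,p)$. Following \cite{Bossut}, the \emph{Kim-stabilizer} $\Stab^{K}(p)$ is the subgroup generated by $S^{K}(p)$.
\end{defn}

Since the types of $a$ and $ga$ are prescribed, $S^{K}(p,q)$ is type-definable over $E$. It is immediate that $S^{K}(p,q)^{-1} = S^{K}(q,p)$ and that $1 \in S^{K}(p) \subseteq p \cdot p^{-1}$.

\section{Independence over two bases}

This section contains two consequences of the results of \cite{KRtrans}, which we then use to show that the sets $S^{K}(p,q)$ compose. The first is the version of Fact \ref{kim} for models, without the existence axiom. We include Kim's argument, which applies unchanged. An analogue for algebraic independence was proved earlier by Kruckman and Ramsey \cite{KrR}.

\begin{prop} \label{two bases}
Suppose $M \prec N_{0}, N_{1}$ and $N_{0} \ind^{K}_{M} N_{1}$. Suppose $c_{0} \equiv_{M} c_{1}$ and $c_{i} \ind^{K}_{M} N_{i}$ for $i = 0,1$. Then there is $c$ with $c \equiv_{N_{i}} c_{i}$ and $c \ind^{K}_{N_{i}} N_{1-i}$ for $i = 0,1$.
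\end{prop}

\begin{proof}
Choose coheir sequences $I_{0} \equiv_{M} I_{1}$ over $M$, beginning with $c_{0}$ and $c_{1}$ respectively. They are $\ind^{K}$-Morley over $M$. By lifting, we may assume that $I_{i}$ is $\ind^{K}$-Morley over $N_{i}$ and that $I_{i} \ind^{K}_{M} N_{i}$. The independence theorem gives $J$ with $J \equiv_{N_{i}} I_{i}$ for $i = 0,1$.

The sequence $J$ is indiscernible over each $N_{i}$. So, by Ramsey and compactness, we may make it $N_{0}N_{1}$-indiscernible without changing its type over either model. Let $c$ be its first element. Then $c \equiv_{N_{i}} c_{i}$, and witnessing over $N_{i}$ gives $N_{1-i} \ind^{K}_{N_{i}} c$.
\end{proof}

The second extends two instances of independence at the same time. The tuples $a$ and $b$ below may be jointly dependent on $A$, so ordinary extension does not apply. The use of a coheir in the claim follows \cite[Lemma 3.1]{KRtrans}.

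\begin{lem} \label{simultaneous}
Suppose $E \subseteq A$, $a \ind^{K}_{E} A$, and $b \ind^{K}_{E} A$. For any $B \supseteq A$, there is $(a',b') \equiv_{A} (a,b)$ with $a' \ind^{K}_{E} B$ and $b' \ind^{K}_{E} B$.
\end{lem}

\begin{proof}
If $T$ satisfies the existence axiom, take $(a',b') \equiv_{A} (a,b)$ with $(a',b') \ind^{K}_{A} B$ and apply transitivity to $a'$ and to $b'$. So assume that $E = M$ is a model.

\medskip
\textbf{Claim}: For every $n < \omega$ and every small $D \supseteq A$, there are realizations $(a_{i},b_{i})_{i < n}$ of $\tp(a,b/A)$ such that $a_{i} \ind^{K}_{M} a_{>i}$ and $b_{i} \ind^{K}_{M} Db_{<i}$ for all $i < n$.

\emph{Proof of claim}: The case $n = 0$ is trivial. Assume the claim for $n$ and fix $D$. By extension, choose $(a_{0},b_{0}) \equiv_{A} (a,b)$ with $b_{0} \ind^{K}_{M} D$. By extension and an automorphism over $A$, choose a model $N \supseteq A$ with $a_{0} \ind^{K}_{M} N$. Apply the induction hypothesis with $N$ in place of $D$, and index the resulting sequence as $(a_{i},b_{i})_{1 \leq i \leq n}$. After moving this sequence by an automorphism over $N$, we may assume
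$$
Da_{0}b_{0} \ind^{u}_{N} (a_{i},b_{i})_{1 \leq i \leq n}.
$$
In particular $a_{0} \ind^{K}_{N} a_{>0}$, so $a_{0} \ind^{K}_{M} a_{>0}$ by transitivity.

It remains to check that $Db_{<i} \ind^{K}_{M} b_{i}$ for $1 \leq i \leq n$. Otherwise $\models \varphi(e,b_{1},\ldots,b_{i-1};b_{i})$ for some $e \in Db_{0}$ and some $\varphi \in L(M)$ such that $\varphi(\overline{x};b_{i})$ Kim-forks over $M$. By finite satisfiability, we may replace $e$ by a tuple from $N$. This contradicts $b_{i} \ind^{K}_{M} Nb_{1}\ldots b_{i-1}$. \qed
\medskip

Among sequences of realizations of $\tp(a,b/A)$, the conditions $a_{i} \ind^{K}_{M} a_{>i}$ and $b_{i} \ind^{K}_{M} b_{<i}$ are type-definable and pass to subsequences. By the claim, Ramsey, and compactness, there is a $B$-indiscernible sequence $(a_{i},b_{i})_{i \in \mathbb{Z}}$ of realizations of $\tp(a,b/A)$ that satisfies them. Then $\langle a_{-i} : i < \omega \rangle$ and $\langle b_{i} : i < \omega \rangle$ are both $\ind^{K}$-Morley over $M$. By witnessing, $(a_{0},b_{0})$ is as required.
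\end{proof}

\begin{cor} \label{big witness}
If $g \in S^{K}(p,q)$ and $B$ is any small set, then there is $a \models p$ with $ga \models q$, $a \ind^{K}_{E} Bg$, and $ga \ind^{K}_{E} Bg$.
\end{cor}

\begin{proof}
Apply Lemma \ref{simultaneous} to the pair $(a,ga)$ from Definition \ref{stab def}, with $A = Eg$.
\end{proof}

Under the existence axiom and for $p = q = r$, the next proposition is due to Bossut \cite[Section 2.2]{Bossut}.

\begin{prop} \label{composition}
Suppose $p,q,r \in S_{G}(E)$ and $q$ is a Lascar strong type. If $g_{0} \in S^{K}(q,r)$, $g_{1} \in S^{K}(p,q)$, and $g_{0} \ind^{K}_{E} g_{1}$, then $g_{0}g_{1} \in S^{K}(p,r)$.
\end{prop}

\begin{proof}
By extension and symmetry, choose models $N_{i} \supseteq E \cup \{g_{i}\}$ with $N_{0} \ind^{K}_{E} N_{1}$. By Corollary \ref{big witness}, there is $c_{0} \models q$ such that $g_{0}c_{0} \models r$ and each of $c_{0}$, $g_{0}c_{0}$ is Kim-independent from $N_{0}$ over $E$. Likewise there is $c_{1} \models q$ such that $g_{1}^{-1}c_{1} \models p$ and each of $c_{1}$, $g_{1}^{-1}c_{1}$ is Kim-independent from $N_{1}$ over $E$.

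By Proposition \ref{two bases} or Fact \ref{kim}, there is $c$ with $c \equiv_{N_{i}} c_{i}$ and $c \ind^{K}_{N_{i}} N_{1-i}$ for $i = 0,1$. Then $g_{0}c \ind^{K}_{E} N_{0}$ and $g_{0}c \ind^{K}_{N_{0}} N_{1}$, so $g_{0}c \ind^{K}_{E} N_{0}N_{1}$ by transitivity. In the same way, $g_{1}^{-1}c \ind^{K}_{E} N_{0}N_{1}$. Hence $a = g_{1}^{-1}c$ witnesses $g_{0}g_{1} \in S^{K}(p,r)$.
\end{proof}

\section{Self-stabilizing elements exist}

In this section we construct our substitute for generic elements. Theorem \ref{walk theorem} says that if a walk in $G$ can always be continued independently, with all of its increments in a type-definable set $Z$, then $Z$ contains such an element. The later arguments consist mainly in choosing $Z$.

\begin{defn}
An element $g \in G$ is \emph{self-stabilizing} over $E$ if $g \in S^{K}(\tp(g/E))$. That is, there is $h$ with $h \equiv_{E} gh \equiv_{E} g$, $h \ind^{K}_{E} g$, and $gh \ind^{K}_{E} g$.
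\end{defn}

\begin{thm} \label{walk theorem}
Suppose $P, Z \subseteq G$ are type-definable over $E$ and $P \neq \emptyset$. Assume that for every model $N \supseteq E$ and every $x \in P \cap N$, there is $k \in G$ such that:
\begin{enumerate}
\item $k \ind^{f}_{E} N$ and $xk \in P$.
\item If $y \in P \cap N$ and $y^{-1}x \in Z \cup \{1\}$, then $y^{-1}xk \in Z$.
\end{enumerate}
Then $Z$ contains an element that is self-stabilizing over $E$.
\end{thm}

\begin{proof}
Let $\lambda$ be the cardinal given by Fact \ref{standard}(3) for $E$ in $\MM^{\mathrm{Sk}}$.

\medskip
\textbf{Claim 1}: There is a sequence $\langle x_{\alpha} : \alpha < \lambda \rangle$ in $P$ such that, writing $M_{\alpha} = \Sk(Ex_{\leq \alpha})$, for all $\alpha < \beta < \lambda$ we have
$$
x_{\alpha}^{-1}x_{\beta} \in Z \qquad \text{and} \qquad x_{\alpha}^{-1}x_{\beta} \ind^{f}_{E} M_{\alpha}.
$$

\emph{Proof of claim}: Choose $x_{0} \in P$ arbitrarily. Given $x_{\leq \beta}$, apply the hypothesis to $M_{\beta}$ and $x_{\beta}$ to obtain $k$, and put $x_{\beta+1} = x_{\beta}k \in P$. Fix $\alpha \leq \beta$ and let $u = x_{\alpha}^{-1}x_{\beta}$. Then $u \in Z \cup \{1\}$, so $x_{\alpha}^{-1}x_{\beta+1} = uk \in Z$ by (2). Also $u \in M_{\beta}$, $u \ind^{f}_{E} M_{\alpha}$, and $k \ind^{f}_{E} M_{\beta}$. So $uk \ind^{f}_{E} M_{\alpha}$ by Fact \ref{standard}(1).

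At a limit stage $\delta$, the requirements on $x_{\delta}$ form a partial type, by Fact \ref{standard}(2). Any finite part of it mentions finitely many $\alpha < \delta$, and is satisfied by any $x_{\beta}$ with $\beta < \delta$ above all of these. \qed

\medskip
\textbf{Claim 2}: There are models $E \subseteq N \prec N_{0}, N_{1}$, elements $y \in G \cap N_{0}$ and $y' \in G \cap N_{1}$, and an automorphism $\sigma$ over $N$ such that:
\begin{enumerate}
\item[(a)] $N_{0} \ind^{K}_{N} N_{1}$.
\item[(b)] $\sigma(y) = y'$ and $\sigma(N_{0}) = N_{1}$.
\item[(c)] $y^{-1}y' \in Z$ and $y^{-1}y' \ind^{K}_{E} N_{0}$.
\end{enumerate}

\emph{Proof of claim}: Apply Fact \ref{standard}(3) in $\MM^{\mathrm{Sk}}$ to the sequence from Claim 1. This gives a sequence $\langle y_{i} : i < \omega + 2 \rangle$ which is $E$-indiscernible in $\MM^{\mathrm{Sk}}$. Put $y = y_{\omega}$ and $y' = y_{\omega+1}$, and let
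$$
N = \Sk(Ey_{<\omega}), \qquad N_{0} = \Sk(Ny), \qquad N_{1} = \Sk(Ny').
$$

Suppose a formula of $\MM^{\mathrm{Sk}}$ over $E$ holds of $(y_{<n},y,y')$, where $n < \omega$. By indiscernibility, it also holds of $(y_{<n},y_{n},y')$. Hence $N_{0} \ind^{u}_{N} N_{1}$, which gives (a). Since $y$ and $y'$ have the same type over $N$ in $\MM^{\mathrm{Sk}}$, some automorphism of $\MM^{\mathrm{Sk}}$ over $N$ satisfies (b).

For each $n < \omega$, the tuple $(y_{<n},y,y')$ has the same type over $E$, in $\MM^{\mathrm{Sk}}$, as an increasing tuple of the $x_{\alpha}$. So $y^{-1}y' \in Z$ and $y^{-1}y' \ind^{K}_{E} \Sk(Ey_{<n}y)$. Now (c) follows by finite character. \qed
\medskip

We show that $g = y^{-1}y'$ is self-stabilizing. Let $y'' = \sigma(y')$. By (a) we have $y' \ind^{K}_{N} N_{0}$, and hence $y'' \ind^{K}_{N} N_{1}$. Also $y' \equiv_{N} y''$. Proposition \ref{two bases}, applied over $N$, gives $z \in G$ with
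$$
z \equiv_{N_{0}} y', \qquad z \equiv_{N_{1}} y'', \qquad z \ind^{K}_{N_{0}} N_{1}, \qquad z \ind^{K}_{N_{1}} N_{0}.
$$
Put $h = (y')^{-1}z$, so that $gh = y^{-1}z$.

Since $y \in N_{0}$, we have $gh \equiv_{N_{0}} y^{-1}y' = g$. Therefore $gh \equiv_{E} g$ and, by (c), $gh \ind^{K}_{E} N_{0}$. Moreover $gh \in \dcl(N_{0}z)$, so $gh \ind^{K}_{N_{0}} N_{1}$. By transitivity, $gh \ind^{K}_{E} N_{0}N_{1}$.

Since $y' \in N_{1}$, we have $h \equiv_{N_{1}} (y')^{-1}y'' = \sigma(g)$. Therefore $h \equiv_{E} g$ and, by (b) and (c), $h \ind^{K}_{E} N_{1}$. Moreover $h \in \dcl(N_{1}z)$, so $h \ind^{K}_{N_{1}} N_{0}$. By transitivity, $h \ind^{K}_{E} N_{0}N_{1}$.

As $g \in \dcl(N_{0}N_{1})$, both $h$ and $gh$ are Kim-independent from $g$ over $E$.
\end{proof}

\subsection{An example}

The definition of a self-stabilizing element asks for only one suitable $h$. The following variant of an example from \cite[Section 2.1]{Bossut} shows that one cannot require every independent $h$ to be suitable.

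\begin{exmp}
Let $T$ be the model completion of the theory of $\mathbb{F}_{2}$-vector spaces with an arbitrary unary function $f$. By \cite{KrR}, $T$ is NSOP$_{1}$, and $a \ind^{K}_{M} b$ holds if and only if the substructures generated by $Ma$ and by $Mb$ intersect in $M$. Let $G$ be the additive group and fix $g \notin M$. Write the substructure generated by $Mg$ as $M \oplus W$, with $g \in W$.

In $M \oplus W \oplus W$, copy $f$ onto the two coordinate copies of $M \oplus W$. Identify the first copy with the original, and let $h$ be the image of $g$ in the second. Then $h \equiv_{M} g$ and $h \ind^{K}_{M} g$, however we extend $f$ to the rest of the space. If we copy $f$ onto the diagonal copy of $M \oplus W$ as well, then $h$ witnesses that $g$ is self-stabilizing. If we put $f(g+h) = g$ instead, then $g + h$ is not Kim-independent from $g$ over $M$.
\end{exmp}

\section{Kim-stabilizers are type-definable}

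We now prove the first two parts of the main theorem. To show that a product $w$ of two elements of $X$ can be absorbed into $X$, we find a self-stabilizing element of $X$ which differs from $w$ by a single factor from $X$.

\begin{defn}
A set $X \subseteq G$ is a \emph{Kim-chunk} over $E$ if it is non-empty and type-definable over $E$, $X = X^{-1}$, and $gh \in X$ whenever $g,h \in X$ and $g \ind^{K}_{E} h$.
\end{defn}

\begin{thm} \label{two steps}
Suppose $X \subseteq G$ is a Kim-chunk over $E$.
\begin{enumerate}
\item For every $w \in X \cdot X$ and every small set $B$, there is $h \in X$ with $h \ind^{K}_{E} B$ and $wh \in X$.
\item $X \cdot X$ is the subgroup of $G$ generated by $X$. In particular, this subgroup is type-definable over $E$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Write $w = g_{0}g_{1}$ with $g_{0},g_{1} \in X$, and define
$$
Z = \{g \in X : g(w')^{-1} \in X \text{ for some } w' \equiv_{E} w\}.
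$$
This set is type-definable over $E$. We check the hypothesis of Theorem \ref{walk theorem} with $P = G$.

Given a model $N \supseteq E$, choose $(g_{0}',g_{1}') \equiv_{E} (g_{0},g_{1})$ with $(g_{0}',g_{1}') \ind^{f}_{E} N$. Put $k = g_{1}'$ and $w' = g_{0}'g_{1}'$. Suppose $u \in N$ lies in $X \cup \{1\}$. Since $u$ is Kim-independent from $(g_{0}',g_{1}')$ over $E$, we have
$$
uk = ug_{1}' \in X \qquad \text{and} \qquad uk(w')^{-1} = u(g_{0}')^{-1} \in X.
$$
So $uk \in Z$. Taking $u = y^{-1}x$, we see that the hypothesis holds.

Let $g \in Z$ be self-stabilizing over $E$. After applying an automorphism over $E$ to $g$, we may assume that $v = gw^{-1}$ lies in $X$. By Corollary \ref{big witness}, there is $h$ with $h \equiv_{E} gh \equiv_{E} g$ such that each of $h$ and $gh$ is Kim-independent from $B \cup \{v\}$ over $E$. Both lie in $X$, because $g$ does. Finally,
$$
wh = v^{-1} \cdot (gh)
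$$
is a product of two Kim-independent elements of $X$, so $wh \in X$.

(2) Suppose $w \in X \cdot X$ and $g \in X$. By (1), choose $h \in X$ with $h \ind^{K}_{E} g$ and $wh \in X$. Then $h^{-1}g \in X$, so $wg = (wh)(h^{-1}g) \in X \cdot X$. Thus $X \cdot X$ contains $1$ and is closed under right multiplication by elements of $X = X^{-1}$. It is therefore the subgroup generated by $X$.
\end{proof}

\begin{cor} \label{stabilizer theorem}
If $p \in S_{G}(E)$ is a Lascar strong type, then
$$
\Stab^{K}(p) = S^{K}(p) \cdot S^{K}(p),
$$
and this group is type-definable over $E$. In particular, this holds for every type over a model.
\end{cor}

\begin{proof}
By Proposition \ref{composition} and the remarks after Definition \ref{stab def}, $S^{K}(p)$ is a Kim-chunk over $E$.
\end{proof}

The next corollary is how stabilizers are recognized in practice. For simple theories, compare \cite{PSW}.

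\begin{cor} \label{coset}
Suppose $E = M$ is a model and $a,b \in G$ satisfy $a \ind^{K}_{M} b$ and $a \ind^{K}_{M} ab$. Then $\tp(a/M)$ is contained in a single left coset of $\Stab^{K}(\tp(b/M))$.
\end{cor}

\begin{proof}
Let $q = \tp(b/M)$ and $r = \tp(ab/M)$. Every realization of $\tp(a/M)$ lies in $S^{K}(q,r)$. Given two realizations $a_{1},a_{2}$, choose a third one $a_{3}$ which is Kim-independent from $(a_{1},a_{2})$ over $M$. By Proposition \ref{composition}, $a_{1}^{-1}a_{3}$ and $a_{3}^{-1}a_{2}$ lie in $S^{K}(q)$. Hence $a_{1}^{-1}a_{2} \in \Stab^{K}(q)$.
\end{proof}

\section{Applications} \label{applications}

\subsection{Extending homomorphisms}

In stable and simple theories, a map that is a homomorphism on independent pairs comes from a genuine homomorphism. Theorem \ref{two steps} gives the same for Kim-independent pairs.

\begin{prop}
Suppose $X \subseteq G$ is a Kim-chunk over $E$, $H$ is a group type-definable over $E$, and $f : X \to H$ has graph type-definable over $E$. Assume that $f(g^{-1}) = f(g)^{-1}$ for all $g \in X$, and that $f(gh) = f(g)f(h)$ whenever $g,h \in X$ and $g \ind^{K}_{E} h$. Then $f$ extends to a homomorphism $X \cdot X \to H$ whose graph is type-definable over $E$.
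\end{prop}

\begin{proof}
The graph of $f$ is a Kim-chunk in $G \times H$. By Theorem \ref{two steps}(2), it generates a type-definable subgroup $K$, which projects onto $X \cdot X$. Suppose $(1,k) \in K$. By Theorem \ref{two steps}(1), there is $h \in X$ such that $(h,kf(h))$ lies in the graph of $f$. So $k = 1$, and $K$ is the graph of a homomorphism.
\end{proof}

\subsection{Connected components and approximate subgroups}

We next produce types with large stabilizers. Largeness will come from minimal flows, in the manner of Newelski \cite{Newelski}.

Suppose $G$ is definable over a model $M$ and $A \subseteq G$ is an $M$-definable \emph{approximate subgroup}. This means that $1 \in A = A^{-1}$ and $A^{2} \subseteq AF$ for some finite $F \subseteq G$. The case $A = G$ is allowed. Let $\Gamma = \bigcup_{n} A^{n}$. We may take $F \subseteq A^{3}(M)$, and then $A^{n+1} \subseteq AF^{n}$ for all $n$. Hence
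$$
\Gamma = A \cdot \Gamma(M).
$$

For an $M$-definable set $D \subseteq G$, write $[D]$ for the set of types in $S_{G}(M)$ that contain it. Let $S_{\Gamma}(M) = \bigcup_{n} [A^{n}]$, with the subspace topology. The group $\Gamma(M)$ acts on $S_{\Gamma}(M)$ by right translation, and every orbit meets the compact set $[A]$. By Zorn's lemma, every non-empty closed invariant subset of $S_{\Gamma}(M)$ therefore contains a minimal one. We call these \emph{minimal sets}.

\begin{lem} \label{bounded index}
Suppose $q$ belongs to a minimal set $Y$, and $K$ is a subgroup of $\Gamma$ containing $q^{-1} \cdot q$. Then $g_{1}g_{2}^{-1} \in K$ whenever $g_{1},g_{2} \in \Gamma$ and $g_{1} \equiv_{M} g_{2}$. In particular, $K$ has bounded index in $\Gamma$.
\end{lem}

\begin{proof}
After multiplying $g_{1}$ and $g_{2}$ on the right by an element of $\Gamma(M)$, we may assume that they lie in $A$. Fix $n$ with $q \in [A^{n}]$, and let $D \subseteq A^{n}$ be any set in $q$.

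The union of the sets $[Dm]$, for $m \in \Gamma(M)$, is open and invariant and meets $Y$. By minimality, it covers $Y$. So finitely many of them, say $[Dm_{1}], \ldots, [Dm_{\ell}]$, cover the compact set $Y \cap [A^{n+1}]$. If $m \in A(M)$, then the type $qm$ lies in this compact set and contains $Dm$. Hence $Dm \cap Dm_{i} \neq \emptyset$ for some $i$, which says that $m \in D^{-1}Dm_{i}$. As $M \prec \MM$, it follows that $A \subseteq \bigcup_{i} D^{-1}Dm_{i}$.

Since $g_{1} \equiv_{M} g_{2}$, these two elements lie in the same set $D^{-1}Dm_{i}$. So $g_{1}g_{2}^{-1} \in (D^{-1}D)^{2}$. This holds for every $D$ as above, so $g_{1}g_{2}^{-1} \in (q^{-1} \cdot q)^{2} \subseteq K$ by compactness.
\end{proof}

\begin{thm} \label{approximate}
Every minimal set $Y \subseteq S_{\Gamma}(M)$ contains a type $q$ whose realizations are self-stabilizing over $M$. For any such $q$, the type-definable group $\Stab^{K}(q)$ is contained in $A^{4}$ and is the smallest $M$-invariant subgroup of bounded index in $\Gamma$.

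In particular, taking $A = G$, we have $\Stab^{K}(q) = G^{00}_{M} = G^{000}_{M}$.
\end{thm}

\begin{proof}
We apply Theorem \ref{walk theorem} over $M$, with $P = A$ and
$$
Z = \{g \in A^{2} : \tp(g/M) \in Y\}.
$$
Suppose $N \succ M$ and $x \in A(N)$. Choose $k_{0}$ with $\tp(k_{0}/M) \in Y$ and $k_{0} \ind^{u}_{M} N$. Choose $m \in \Gamma(M)$ with $xk_{0}m \in A$, and put $k = k_{0}m$. Then $k \ind^{u}_{M} N$, $xk \in A$, $k \in A^{2}$, and $\tp(k/M) \in Y$.

Suppose $y \in A(N)$ and $u = y^{-1}x \in Z \cup \{1\}$. Then $uk = y^{-1}(xk) \in A^{2}$. If $u = 1$, then $uk = k \in Z$. If $u \in Z$, then, by finite satisfiability, each formula in $\tp(uk/M)$ is satisfied by $um'$ for some $m' \in A^{2}(M)$. Since $Y$ is closed and invariant, $\tp(uk/M) \in Y$, and again $uk \in Z$. So $Z$ contains a self-stabilizing element, and its type $q$ is as required.

Now let $q \in Y$ be any type with self-stabilizing realizations, and put $K = \Stab^{K}(q)$. As $q \subseteq Am$ for some $m \in \Gamma(M)$, we have $S^{K}(q) \subseteq q \cdot q^{-1} \subseteq A^{2}$. By Corollary \ref{stabilizer theorem}, $K$ is type-definable and $K \subseteq A^{4}$. Since $q \subseteq K$, Lemma \ref{bounded index} shows that $K$ has bounded index in $\Gamma$.

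Finally, suppose $K'$ is an $M$-invariant subgroup of bounded index in $\Gamma$. The relation $g_{1}g_{2}^{-1} \in K'$ is a bounded $M$-invariant equivalence relation on $\Gamma$, so it holds whenever $g_{1} \equiv_{M} g_{2}$. Hence $S^{K}(q) \subseteq q \cdot q^{-1} \subseteq K'$, and $K \subseteq K'$.
\end{proof}

\subsection{Groups definable in NSOP$_{1}$ fields}

In this subsection, $T$ is an NSOP$_{1}$ theory of perfect fields, possibly with additional structure, which is \emph{algebraically bounded}. That is, for every formula $\varphi(x;y)$ with $x$ a single variable, there are polynomials $f_{1}, \ldots, f_{n} \in \mathbb{Z}[x,y]$ such that, whenever $\varphi(\MM;b)$ is finite, it is contained in the zero set of some non-zero $f_{i}(x,b)$. Examples include all perfect PAC fields that are NSOP$_{1}$ \cite{CH}, and in particular the perfect Frobenius fields \cite{KR}.

In such a theory, $\acl$ is relative field-theoretic algebraic closure. We write $\dim(a/B)$ for the transcendence degree of $a$ over the field generated by $B$. Fix a $|T|^{+}$-saturated model $M$ and a group $G \subseteq \MM^{n}$ definable over $M$, and let $d = \max\{\dim(g/M) : g \in G\}$.

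We use the following form of the group configuration theorem. It comes from the proof of \cite[Proposition 3.1]{HP} and is stated over a saturated base in \cite{MOS}.

\begin{fact} \label{configuration}
Suppose $a,b \in G$ satisfy $\dim(a/M) = \dim(b/Ma) = d$, and let $c = ab$. Then there are an algebraic group $H$ defined over $M$ and $a',b',c' \in H(\MM)$ such that $a'b' = c'$, $\acl(Ma') = \acl(Ma)$, $\acl(Mb') = \acl(Mb)$, and $\acl(Mc') = \acl(Mc)$.
\end{fact}

\begin{lem} \label{dimension}
If $a$ and $b$ are finite tuples and $a \ind^{K}_{M} b$, then $\dim(b/Ma) = \dim(b/M)$.
\end{lem}

\begin{proof}
Let $\langle b_{i} : i < \omega \rangle$ be a coheir sequence over $M$ with $b_{0} = b$. By finite satisfiability, the fields $M(b_{i})$ are linearly disjoint over $M$. Since no formula in $\tp(a/Mb)$ Kim-divides over $M$, there is $a^{*}$ with $(a^{*},b_{i}) \equiv_{M} (a,b)$ for all $i$. So for every $m < \omega$,
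$$
m \dim(b/M) = \dim(b_{<m}/M) \leq \dim(a/M) + m \dim(b/Ma).
$$
Letting $m$ grow gives the result.
\end{proof}

The proof of the next theorem follows the plan of \cite{HP}, also used in \cite{MOS} and \cite{Bossut}: one takes a stabilizer in $G \times H$. Theorem \ref{approximate} supplies the configuration, and Theorem \ref{two steps} controls the stabilizer.

\begin{thm}
There are an algebraic group $H^{*}$ defined over $M$ and a relatively $M$-definable homomorphism $G^{00}_{M} \to H^{*}(\MM)$ with finite kernel.
\end{thm}

\begin{proof}
The types of dimension $d$ form a non-empty closed subset of $S_{G}(M)$, invariant under right translation by $G(M)$. Let $Y$ be a minimal set contained in it. By Theorem \ref{approximate}, there are $q \in Y$ and $a,b \models q$ such that $c = ab \models q$, $a \ind^{K}_{M} b$, and $a \ind^{K}_{M} c$. By Lemma \ref{dimension}, $\dim(b/Ma) = d$.

Take $H$ and $a',b',c'$ from Fact \ref{configuration}. In the group $G \times H(\MM)$, put $\tilde{a} = (a,a')$, $\tilde{b} = (b,b')$, and $\tilde{c} = (c,c')$. Then $\tilde{a}\tilde{b} = \tilde{c}$, $\tilde{a} \ind^{K}_{M} \tilde{b}$, and $\tilde{a} \ind^{K}_{M} \tilde{c}$. Let $r = \tp(\tilde{b}/M)$, a type of dimension $d$. By Corollary \ref{stabilizer theorem}, $K = \Stab^{K}(r)$ is type-definable over $M$.

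\medskip
\textbf{Claim 1}: $\dim(w/M) \leq d$ for all $w \in K$.

\emph{Proof of claim}: If $s \in S^{K}(r)$, there is $e \models r$ with $e \ind^{K}_{M} s$ and $se \models r$. By Lemma \ref{dimension},
$$
\dim(s/M) = \dim(s/Me) = \dim(se/Me) \leq d.
$$
If $w \in K$, then Theorem \ref{two steps}(1) gives $h$ with $h \ind^{K}_{M} w$ and $wh \in S^{K}(r)$. So $\dim(w/M) = \dim(wh/Mh) \leq d$. \qed

\medskip
\textbf{Claim 2}: The groups $C = \{k : (1,k) \in K\}$ and $C' = \{g : (g,1) \in K\}$ are finite.

\emph{Proof of claim}: Choose $\tilde{a}_{1} \equiv_{M} \tilde{a}$ with $\tilde{a}_{1} \ind^{K}_{M} \tilde{a}$. By Corollary \ref{coset}, $(u,u') = \tilde{a}_{1}^{-1}\tilde{a}$ lies in $K$. By Lemma \ref{dimension}, $\dim(u/M) \geq \dim(a/M\tilde{a}_{1}) = d$, and likewise $\dim(u'/M) \geq d$.

If the type-definable group $C$ were infinite, it would contain some $k \notin \acl(M,u,u')$. Then $(u,u'k) \in K$ would have dimension at least
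$$
\dim(u/M) + \dim(u'k/M,u,u') > d
$$
over $M$, contrary to Claim 1. The argument for $C'$ is the same, with the coordinates exchanged. \qed
\medskip

Let $G_{0}$ be the projection of $K$ to $G$. It is type-definable over $M$, and it contains $q^{-1} \cdot q$ by Corollary \ref{coset}. By Lemma \ref{bounded index}, it has bounded index, so $G^{00}_{M} \subseteq G_{0}$.

Let $H_{0}$ be the Zariski closure in $H$ of the other projection of $K$. It is the closure of an $M$-invariant group of $\MM$-rational points, so it is an algebraic subgroup defined over $M$. The finite $M$-invariant group $C$ lies in $H_{0}(M)$. It is normalized by a Zariski dense subgroup of $H_{0}$, so it is normal in $H_{0}$. Put $H^{*} = H_{0}/C$.

The image of $K$ in $G_{0} \times H^{*}(\MM)$ is the graph of a homomorphism with kernel $C'$. This graph is type-definable over $M$, so the homomorphism is relatively $M$-definable by compactness. Its restriction to $G^{00}_{M}$ is the required map.
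\end{proof}

\end{document}
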